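\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{predl}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\mathbf e}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\sR}{\mathsf R}
\newcommand{\sC}{\mathsf C}
\newcommand{\sh}{\mathsf h}
\newcommand{\bb}{\mathsf b}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
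\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pf}{\noindent\underline{\emph{Proof}:}\ }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Characteristic Classes of $G$-Bundles, Yangian Modules\\[2mm]
and Quantum Dynamical Elliptic $R$-Matrices}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A simple complex Lie group $G$ and a characteristic class $\zeta$ of bundles over an elliptic curve determine a classical dynamical $r$-matrix. Levin, Olshanetsky, Smirnov and Zotov quantized it in the vector representation of ${\rm SL}(N)$. They suggested that this can be done for every $G$ in a suitable representation $V$. We prove this for all $G$ and $\zeta$, and we find all suitable $V$: a quantization exists if and only if $V$ extends to a module over the Yangian. In that case the $R$-matrix can be chosen meromorphic, unitary, and elliptic in both the spectral and the dynamical parameter. Otherwise not even a formal quantization exists.
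\end{abstract}

\tableofcontents

\section{Introduction}

The best known elliptic quantum $R$-matrices are the vertex $R$-matrices of Baxter and Belavin \cite{BB} and the dynamical $R$-matrices of Felder \cite{Fe}. In \cite{LOSZ} they appear as the two extreme cases of one problem. A central element $\zeta$ of a simply connected simple group $G$ is the characteristic class of a family of bundles over an elliptic curve. This family carries a classical dynamical $r$-matrix \cite{LOSZ1} (see also \cite{ES}), whose dynamical parameter $u$ is a coordinate on the moduli space. The problem is to deform it to a solution of the Quantum Dynamical Yang-Baxter (QDYB) equation.

The main theorem of \cite{LOSZ} gives an explicit solution for $G={\rm SL}(N)$, $V=\C^N$ and $\zeta=\exp(2\pi ip/N)$, where $p$ divides $N$. Its authors suggested that solutions exist in general if the representation $V$ is chosen appropriately. Sechin and Zotov \cite{SZ} later extended their formula, still in type $A$, to solutions of the associative Yang-Baxter equation.

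A second line of work uses dynamical twists of quantum affine algebras \cite{JKOS,ABRR}. For $\zeta=1$ the twisted $R$-matrices are meromorphic \cite{EM} and are connection matrices of the quantum Knizhnik-Zamolodchikov (qKZ) equation \cite{FR,Ko}. Also for $\zeta=1$, solutions that are elliptic in $u$ are known for the vector representations of the classical groups \cite{JMO,Fe} and from elliptic stable envelopes \cite{AO}. For general $\zeta$ the closest result is due to Etingof, Schiffmann and Varchenko \cite[Section 3]{ESV}, who build on \cite{ESS}. They attach a twist, defined over a ring of power series, to any automorphism of the affine Dynkin diagram, and they prove the QDYB equation for it.

Two things remain after these works. First, the matrices obtained from such twists are not elliptic in $u$: already for ${\rm SL}(2)$ their entries contain $q$-gamma functions of $u$. So they do not descend to the moduli space, as the matrix of \cite{LOSZ} does. Second, a construction does not tell us in which representations a quantization is impossible.

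{\bf The aim of this paper} is to settle both points for all $G$, $\zeta$ and $V$. The result is Theorem \ref{main}. Table 1 compares it with \cite{LOSZ}.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & $\zeta$ & $V$ & Quantization\\
\hline
${\rm SL}(N)$ & $\exp(2\pi ip/N)$, $p\,|\,N$ & $\C^N$ & explicit, \cite{LOSZ}\\
any & any & extends to the Yangian & elliptic in $z$ and $u$\\
any & any & does not extend & none, even formally\\
\hline
\end{tabular}\\[2mm]
{\bf Table 1.} The last two rows are proved here.
\end{center}

Our $R$-matrices are given by convergent series. We do not obtain closed theta function formulae like that of \cite{LOSZ}, and we make no claim of uniqueness.

The proof uses several known ideas. The connection matrix of Section \ref{sqkz} follows \cite{FR}. It is an analytic version of the twisted $R$-matrix of \cite{ESV}, with the Cartan factor of \cite{ESS}, so its QDYB equation is not new. To make it elliptic in $u$ we need a twisted analogue of the dynamical Weyl group \cite{TV,EV}. We construct it by a trace, similar in spirit to the oscillator traces of \cite{BS}. The link between rational $R$-matrices and Yangian modules is due to Drinfeld \cite{Dr1}, and the corresponding obstruction appears as an anomaly in \cite{CWY}. Our proof of necessity allows dynamical parameters, reducible $V$, and poles of arbitrary order in the quantum corrections.

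Section 2 contains the definitions and the theorem. The $R$-matrices are constructed in Section 3. In Section 4 we prove the converse and list examples. A lemma on difference equations is placed in the Appendix.

\section{Characteristic Classes and Elliptic $R$-Matrices}

\subsection{Transition Operators and the Classical $r$-Matrix}

Fix $\tau$ with ${\rm Im}\,\tau>0$ and write $\e(x)=\exp(2\pi ix)$. Let $G$ be a simply connected simple complex Lie group with Lie algebra $\g$, Cartan subalgebra $\h$, Weyl group $W$, coroot lattice $Q^\vee$ and Coxeter number $\sh$. We identify $\h$ with $\h^*$ by the invariant form for which short roots have squared length $2$. Let $\al_1,\dots,\al_n$ be the simple roots and $-\al_0$ the highest root.

Put $\cQ=\e(\rho^\vee/\sh)$, where $\rho^\vee$ is the half-sum of positive coroots. This element acts on each $\g_{\al_i}$, $0\le i\le n$, by $\e(1/\sh)$, and its centralizer in $\g$ is $\h$. Every central element has the form $\zeta=\e(\varpi_j^\vee)$, where $\varpi_j^\vee$ is a minuscule coweight or $\varpi_0^\vee=0$. There is a unique $\si\in W$ that permutes $\al_0,\dots,\al_n$ and takes $\al_0$ to $\al_j$. Any lift $\La\in G$ of $\si$ satisfies $\cQ\La\cQ^{-1}\La^{-1}=\zeta$ \cite{LOSZ1}. Set
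$$
\h_0=\h^\si,\qquad \Gamma=Q^\vee\cap\h_0,\qquad \La(u)=\La\,\e(-u)\quad(u\in\h_0).
$$
The pairs $(\cQ,\La(u))$ are the transition operators of bundles with characteristic class $\zeta$. A change of the lift $\La$ amounts to a shift of $u$ and a conjugation by the Cartan torus, so we may choose the lift as we like.

Let $\Om$, $H$, $H^0$ be the Casimir tensors of $\g$, $\h$, $\h_0$. In the orthogonal complement $\h_0^\perp\subset\g$ choose a basis $t_k$ with
$$
\Ad_\cQ t_k=\e(a_k)t_k,\qquad \Ad_\La t_k=\e(-b_k)t_k,\qquad [u,t_k]=\beta_k(u)t_k,
$$
and let $t^k$ be the dual basis. Let $\vartheta$ be the odd theta function, $E_1=\vartheta'/\vartheta$, and $\phi(v,z)=\vartheta'(0)\vartheta(v+z)/(\vartheta(v)\vartheta(z))$. The $r$-matrix of \cite{LOSZ1,LOSZ} is
\begin{equation}\label{r}
r(u,z)=E_1(z)H^0+\sum_k\e(a_kz)\,\phi\bigl(\beta_k(u)+b_k+a_k\tau,z\bigr)\,t_k\otimes t^k .
\end{equation}
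Its poles in $z$ are simple and lie in $\Z+\tau\Z$, and $r=\Om/z+O(1)$. With numerical subscripts denoting tensor factors,
\begin{equation}\label{rqp}
r(u,z+1)=\Ad_{\cQ_1}r(u,z),\qquad r(u,z+\tau)=\Ad_{\La_1(u)}r(u,z)-2\pi iH^0 .
\end{equation}

\subsection{Quantum $R$-Matrices and the Main Theorem}

Let $V$ be a finite-dimensional $G$-module. Put $\eta=\hbar/2$, and let $\mu_j$ denote the $\h_0$-weight in the $j$-th tensor factor. A \emph{cut plane} is the complement in $\C$ of a locally finite family of rays $\{tc:\,t\geq1\}$, $c\ne0$. It is a dense domain containing $0$.

An \emph{elliptic $R$-matrix of class $\zeta$} is an $\End(V\otimes V)$-valued meromorphic function $R(u,z)$ of $(u,z,\hbar)\in\h_0\times\C\times D$, where $D$ is a cut plane, with the following properties.
\begin{itemize}
\item Weight zero:
\begin{equation}\label{wz}
[\xi_1+\xi_2,R]=0,\qquad \xi\in\h_0 .
\end{equation}
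\item The QDYB equation, with $z_{jk}=z_j-z_k$:
\begin{equation}\label{yb}
\begin{split}
&R_{12}(u+\eta\mu_3,z_{12})R_{13}(u-\eta\mu_2,z_{13})R_{23}(u+\eta\mu_1,z_{23})\\
&\qquad=R_{23}(u-\eta\mu_1,z_{23})R_{13}(u+\eta\mu_2,z_{13})R_{12}(u-\eta\mu_3,z_{12}).
\end{split}
\end{equation}
\item Unitarity:
\begin{equation}\label{un}
R_{12}(u,z)R_{21}(u,-z)=1 .
\end{equation}
\item Ellipticity in the spectral parameter:
\begin{equation}\label{qz}
\begin{split}
R(u,z+1)&=\cQ_1R(u,z)\cQ_1^{-1},\\
R(u,z+\tau)&=\La_1(u+\eta\mu_2)\,R(u,z)\,\La_1(u-\eta\mu_2)^{-1}.
\end{split}
\end{equation}
\item The classical limit, at generic $(u,z)$:
\begin{equation}\label{cl}
R(u,z)=1+\hbar\,r(u,z)+O(\hbar^2).
\end{equation}
\item Ellipticity in the dynamical parameter: for $\ga\in\Gamma$,
\begin{align}
R(u+\ga,z)&=R(u,z),\label{qu1}\\
R(u+\tau\ga,z)&=\e(-z\ga)_1\,R(u,z)\,\e(z\ga)_1 .\label{qu2}
\end{align}
\end{itemize}
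Conditions (\ref{wz})--(\ref{cl}) are the requirements of \cite[Section 2.2]{LOSZ}, with $R$ normalized to start from $1$. We have included in (\ref{qz}) the $\hbar$-correction which the last term of (\ref{rqp}) makes necessary. Conditions (\ref{qu1}) and (\ref{qu2}) are those of \cite[Section 3.4]{LOSZ}. Replacing $R(u,z)$ by $R(u-\eta\mu_1-\eta\mu_2,z)$ preserves (\ref{cl}) and turns (\ref{yb}) into the form used in the main theorem of \cite{LOSZ}:
\begin{equation}\label{yb2}
R_{12}(u)R_{13}(u-\hbar\mu_2)R_{23}(u)=R_{23}(u-\hbar\mu_1)R_{13}(u)R_{12}(u-\hbar\mu_3).
\end{equation}

A \emph{formal quantization} of $r$ in $V$ is a series $1+\hbar r+\hbar^2r_2+\cdots$ that satisfies (\ref{wz}) and (\ref{yb}). Its coefficients need only be meromorphic on the product of some domain in $\h_0$ and a disc around $z=0$.

\begin{theor}\label{main}
For every $G$, $\zeta$, $\tau$ and every finite-dimensional $G$-module $V$, the following are equivalent:
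\begin{enumerate}
\item[(i)] the action of $\g$ on $V$ extends to the Yangian $Y(\g)$;
\item[(ii)] there is an elliptic $R$-matrix of class $\zeta$ on $V\otimes V$;
\item[(iii)] the $r$-matrix (\ref{r}) has a formal quantization in $V$.
\end{enumerate}
\end{theor}

Expansion in $\hbar$ gives (ii)$\Rightarrow$(iii). We prove (i)$\Rightarrow$(ii) in Section 3 and (iii)$\Rightarrow$(i) in Section 4. The case of a trivial action is obvious, so we assume that $\g$ acts faithfully.

\section{Quantum $R$-Matrices Related to Yangian Modules}

Passing to the semisimplification does not change the $\g$-module. We may therefore assume that $V=\bigoplus_aV_a$ is a direct sum of simple $Y(\g)$-modules.

Let $\cO$ be the ring of germs, holomorphic at $\hbar=0$, that are algebraic over the field of meromorphic functions on $\C$. Let $\F$ be its fraction field. Then $\cO$ is a discrete valuation ring with completion $\C[[\hbar]]$, and its units have roots of every order. Any finite set of its elements is holomorphic on a common cut plane. The construction starts from finitely many elements of $\cO$, and $D$ will be such a cut plane.

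\subsection{The Trigonometric $R$-Matrix}

Put $q=\e(\eta)$. Let $U$ be the quantum affine algebra of $\g$ at level zero, with Chevalley generators $E_i,F_i,K_i$ $(0\le i\le n)$, Drinfeld generators $X^\pm_{i,k}$, and coproduct
$$
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
$$
For a module $M$, let $M(z)$ be obtained by multiplying all $E_i$ by $x^{-1}$ and all $F_i$ by $x$, where $x=\e(-z/\sh)$. We use three known facts.

\smallskip
(F1) \cite{Beck,Lu}. The extended affine braid group acts on $U$. It contains the diagram automorphism $\si$ and is generated by Lusztig's $T_0,\dots,T_n$ and by translations $Y_1,\dots,Y_n$. The automorphism $Y_j$ fixes the loop Cartan subalgebra and sends $X^\pm_{i,k}$ to $o_j^{\delta_{ij}}X^\pm_{i,k\mp\delta_{ij}}$, where $o_j=\pm1$. On a finite-dimensional module, $T_i$ is conjugation by Lusztig's operator $T''_{i,1}$, which we also denote by $T_i$.

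(F2) \cite[Sections 1.4, 1.5]{GTL}. If $M$ is a finite-dimensional $Y(\g)$-module, then $U$ acts on $M((\hbar))$ with the same weights, and
$$
X^\pm_{i,k}=c_i\,x^\pm_{i,0}+O(\hbar),\qquad X^\pm_{i,k+1}-X^\pm_{i,k}=2\pi i\hbar\,c_i\,x^\pm_{i,1}+O(\hbar^2).
$$
Here $x^\pm_{i,0},x^\pm_{i,1}$ generate $Y(\g)$, and $c_i\neq0$ does not depend on $M$. A root $v$ of a Drinfeld polynomial becomes the root $\e(\hbar v)$.

(F3) \cite{Dr2,FR,EFK}. The universal $R$-matrix has the form $q^H\Theta$, where $\Theta$ lies in a completion of $U^-\otimes U^+$ and is fixed by $\si\otimes\si$. It satisfies the Yang-Baxter equation and $q^H\Theta\,\Delta=\Delta^{op}\,q^H\Theta$. It is regular at $q=1$, with the standard classical $r$-matrix as first order term. On $M(z)\otimes M'$, with $M,M'$ finite-dimensional and absolutely simple, it is a scalar series in $x$ times a rational function of $x$. If this function is normalized to fix the product of highest weight vectors, it is unitary.

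\begin{predl}\label{mod}
There is an action of $U$ on $V\otimes\F$ with the following properties. Each $V_a\otimes\F$ is an absolutely simple submodule, and $K_i=q^{\al_i}$. The operators $E_i,F_i,T_i^{\pm1}$ have entries in $\cO$. The operators $E_i,F_i$ have weights $\pm\al_i$ and reduce at $\hbar=0$ to root vectors of $\g$. For a lift $\La\in G$ of $\si$, independent of $\hbar$ and of finite order,
\begin{equation}\label{La}
\La E_i\La^{-1}=E_{\si(i)},\qquad \La F_i\La^{-1}=F_{\si(i)} .
\end{equation}
\end{predl}

\pf Apply (F2) to $V_a$. By Burnside's theorem and Nakayama's lemma, the operators
\begin{equation}\label{gen}
X^\pm_{i,k},\qquad \hbar^{-1}\bigl(X^\pm_{i,k+1}-X^\pm_{i,k}\bigr)
\end{equation}
generate $\End V_a[[\hbar]]$. Hence $V_a((\hbar))$ is absolutely simple. Its Drinfeld polynomials have coefficients in $\F$, so it has an $\F$-form. Since $\F$ is dense in $\C((\hbar))$, this form has a weight basis congruent modulo $\hbar$ to a weight basis of $V_a$. In this basis the operators (\ref{gen}) generate $\End V_a\otimes\cO$.

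The $q$-integers are units of $\cO$, so $T_1^{\pm1},\dots,T_n^{\pm1}$ are defined over $\cO$. Up to signs and Cartan factors, $E_0$ and $F_0$ are conjugates of Drinfeld generators by these operators \cite[Section 4]{Beck}. Hence $E_0,F_0,T_0^{\pm1}$ are defined over $\cO$ as well. At $\hbar=0$ the $E_i,F_i$ become root vectors and the $T_i$ become lifts of reflections to $G$, all independent of $a$.

The automorphism $Y_j$ preserves the Drinfeld polynomials, so it is realized by conjugation on $V_a\otimes\F$. It permutes the operators (\ref{gen}) up to signs. The conjugating matrix therefore normalizes $\End V_a\otimes\cO$ and can be chosen invertible over $\cO$. At $\hbar=0$ the conjugation multiplies $x^\pm_{i,0}$ and $x^\pm_{i,1}$ by $o_j^{\delta_{ij}}$. After rescaling, the value of the matrix at $\hbar=0$ is thus $1$ or $\e(\varpi_j^\vee/2)$, according to the sign $o_j$.

Write $\si$ as a word in the $T_i$ and $Y_j$. This gives an invertible matrix $\La_a$ over $\cO$ that satisfies (\ref{La}). Its value at $\hbar=0$ is the action of a lift $\La\in G$ of $\si$, independent of $a$. If $l$ is the order of $\si$, then $\La_a^l$ is a scalar. Hence $\La^l$ is central, and multiplying $\La_a$ by a unit equal to $1$ at $\hbar=0$ we achieve $\La_a^l=\La^l$. The matrix $P=\frac1l\sum_{k=0}^{l-1}\La_a^k\La^{-k}$ commutes with $\h$, equals $1$ at $\hbar=0$, and satisfies $\La_aP=P\La$. Conjugating the action by $P$ finishes the proof. \epf

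Define $\sR(x)$ on $V_a\otimes V_b$ as the normalized rational function of (F3) multiplied by $(q^c-x^\sh)/(1-q^cx^\sh)$, where $c$ is the scalar product of the highest weights of $V_a$ and $V_b$. The resulting function on $V\otimes V$ intertwines $\Delta$ and $\Delta^{op}$ on $V(z)\otimes V$ and satisfies the Yang-Baxter equation. It commutes with $\La\otimes\La$ and with the diagonal action of $\h$. Moreover
$$
\sR(0)=q^H,\qquad \sR_{21}(1/x)=\sR(x)^{-1},\qquad \sR(\e(-1/\sh)x)=\Ad_{\cQ_1}\sR(x).
$$
Its Taylor coefficients lie in $\cO$. By Fatou's lemma it is a ratio of polynomials over $\cO$ whose denominator equals $1$ at $x=0$. Finally,
\begin{equation}\label{trig}
\sR=1+\hbar\,r^{\rm tr}+O(\hbar^2),\qquad r^{\rm tr}(x)=\pi iH+2\pi i\sum_{k\geq1}x^k\Om^{(k)},
\end{equation}
where $\Om^{(k)}$ is the component of $\Om$ on which $\Ad_{\cQ_1}=\e(-k/\sh)$. Indeed, (\ref{trig}) holds for $q^H\Theta$. The eigenvalue of $q^H\Theta$ on the product of highest weight vectors is then $1+\pi i\hbar c\,(1+x^\sh)/(1-x^\sh)+O(\hbar^2)$, which agrees with our scalar factor. The function $r^{\rm tr}$ has only simple poles, at $z\in\Z$, with the same residues as $r$.

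\subsection{The Connection Matrix of the Twisted qKZ Equation}\label{sqkz}

Put $s=\e(\tau/\sh)$ and $B=B(u)=\La(u)^{-1}$. The shift $x\to sx$ means $z\to z-\tau$. The operator $\si-1$ is invertible on the orthogonal complement of $\h_0$ in $\h$, and we put $Z=\bigl((\si-1)^{-1}\otimes1\bigr)(H-H^0)$. This tensor is invariant under all elements of $W$ that commute with $\si$, and
\begin{equation}\label{Z}
q^ZB_1q^{H^0}=B_1q^Hq^Z,\qquad q^ZB_2^{-1}q^{H^0}=B_2^{-1}q^Hq^Z .
\end{equation}
Consider the equation
\begin{equation}\label{kz}
\Psi(sx)\,B_1q^{H^0}=B_1\sR(x)\Psi(x),\qquad \Psi(0)=q^Z .
\end{equation}
At $u=0$, $\hbar=0$ the matrix $B_1\sR(0)$ has finite order. By (\ref{Z}) and Lemma \ref{app}, applied to $\Psi q^{-Z}$, there is a unique power series solution $\Psi(u,x)$. The equation continues it meromorphically to all $x\in\C$.

By uniqueness, $\Psi$ preserves the blocks $V_a\otimes V_b$ and commutes with $\La\otimes\La$. The center of $G$ acts by scalars on each $V_a$. So $\Psi$ also commutes with $g\otimes g$ whenever $g$ lies in the Cartan torus and commutes with $\La$ up to the center, for example for $g=\cQ$ or $g\in\e(\h_0)$. For the same reason, $z\to z+1$ acts on $\Psi$ as $\Ad_{\cQ_1}$. Since $\Psi$ commutes with $B_1B_2$, we may replace $B_1$ by $B_2^{-1}$ in (\ref{kz}). Exchanging the factors in this second form, we find that
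\begin{equation}\label{kz2}
\Psi'(x)=\sR(x)^{-1}\Psi_{21}(1/x)\quad\text{satisfies}\quad \Psi'(sx)\,B_1q^{-H^0}=B_1\sR(x)\Psi'(x).
\end{equation}
Define
$$
\sC(u,z)=\Psi(x)^{-1}\Psi'(x)=\Psi(x)^{-1}\sR(x)^{-1}\Psi_{21}(1/x).
$$

\begin{predl}\label{conn}
The meromorphic function $\sC$ satisfies (\ref{wz})--(\ref{qu1}).
\end{predl}

\pf Properties (\ref{wz}), (\ref{un}), (\ref{qu1}) and the first line of (\ref{qz}) follow from the definition and the remarks above. The second line of (\ref{qz}) follows from (\ref{kz}) and (\ref{kz2}), because $B_1q^{\pm H^0}=\La_1(u\pm\eta\mu_2)^{-1}$.

\smallskip
\emph{The QDYB equation.} Put $x=\e(-z_{12}/\sh)$, $y=\e(-z_{23}/\sh)$ and consider the system
\begin{align}
\Psi_{123}(sx,y)\,B_1q^{H^0_{12}+H^0_{13}}&=B_1\sR_{13}(xy)\sR_{12}(x)\,\Psi_{123}(x,y),\label{3a}\\
\Psi_{123}(x,sy)\,B_3^{-1}q^{H^0_{13}+H^0_{23}}&=B_3^{-1}\sR_{13}(xy)\sR_{23}(y)\,\Psi_{123}(x,y),\label{3b}
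\end{align}
with $\Psi_{123}(0,0)=q^{Z_{12}+Z_{13}+Z_{23}}$. It is compatible by the Yang-Baxter equation and the relation $[\sR_{13},B_1B_3]=0$. Lemma \ref{app}(c) gives a solution, which extends meromorphically to $\C^2$. Set $y=0$ in (\ref{3a}) and $x=0$ in (\ref{3b}). By (\ref{Z}) and uniqueness,
\begin{equation}\label{bd}
\begin{split}
\Psi_{123}(x,0)&=q^{Z_{13}+Z_{23}}\,\Psi_{12}(u+\eta\mu_3,x),\\
\Psi_{123}(0,y)&=q^{Z_{12}+Z_{13}}\,\Psi_{23}(u-\eta\mu_1,y).
\end{split}
\end{equation}
Define $\Psi_{ijk}$ by permuting the tensor factors together with the points $z_1,z_2,z_3$.

By the Yang-Baxter equation, $\sR_{12}^{-1}\Psi_{213}$ also solves (\ref{3b}). For generic $x$ it is holomorphic at $y=0$. Lemma \ref{app}(b) shows that $\Psi_{123}^{-1}\sR_{12}^{-1}\Psi_{213}$ does not depend on $y$. We compute it at $y=0$ from (\ref{bd}), using that $q^{Z_{13}+Z_{23}}$ commutes with $\sR_{12}$. The same argument applies to $\sR_{23}^{-1}\Psi_{132}$ and (\ref{3a}). The result is
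$$
\Psi_{123}^{-1}\sR_{12}^{-1}\Psi_{213}=\sC_{12}(u+\eta\mu_3,z_{12}),\qquad
\Psi_{123}^{-1}\sR_{23}^{-1}\Psi_{132}=\sC_{23}(u-\eta\mu_1,z_{23}).
$$
Multiply these identities along the chains $123,213,231,321$ and $123,132,312,321$. The two sides of (\ref{yb}) become $\Psi_{123}^{-1}\sR_{12}^{-1}\sR_{13}^{-1}\sR_{23}^{-1}\Psi_{321}$ and $\Psi_{123}^{-1}\sR_{23}^{-1}\sR_{13}^{-1}\sR_{12}^{-1}\Psi_{321}$, which are equal.

\smallskip
\emph{The classical limit.} For generic $u$ we have $\Psi=1+\hbar j(x)+O(\hbar^2)$. With $k(x)=B_1^{-1}j(sx)B_1$, equation (\ref{kz}) gives
$$
k(x)+\pi iH^0=r^{\rm tr}(x)+j(x),\qquad j(0)=\pi iZ .
$$
Hence $j$ is holomorphic for $|x|<1$, and its Taylor coefficients lie in $\C H^0\oplus(\h_0^\perp\otimes\h_0^\perp)$. The first order term of $\sC$ is
$$
\tilde r=r^{\rm tr}(x)-k(x)+k_{21}(1/x).
$$
So $\tilde r-r$ is holomorphic in the strip $|{\rm Im}\,z|<{\rm Im}\,\tau$. By (\ref{qz}), $\tilde r$ satisfies (\ref{rqp}). Thus $\tilde r-r$ is entire, with multipliers $\Ad_{\cQ_1}$ and $\Ad_{\La_1(u)}$. Its components in $t_k\otimes\h_0^\perp$ are holomorphic sections of nontrivial line bundles of degree zero, so they vanish. Its component along $H^0$ is constant, and it is odd in $z$ by (\ref{un}). Therefore $\tilde r=r$. \epf

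If $\h_0=0$ we are done. From now on $\h_0\ne0$, and it remains to achieve (\ref{qu2}).

\subsection{Reflections of the Dynamical Parameter}

Let the affine Weyl group $\widehat W$ act on $\h$ by
$$
s_i\cdot u=u-\hat\al_i(u)\al_i^\vee,\qquad \hat\al_i(u)=\al_i(u)+\tau/\sh\qquad(0\le i\le n).
$$
After the shift of $u$ by $\tau\rho^\vee/\sh$ this is the standard action of $W\ltimes\tau Q^\vee$. The point $u=0$ lies inside the fundamental alcove.

Fix a $\si$-orbit $I\subset\{0,\dots,n\}$. It is a proper subset because $\h_0\neq0$, so it defines a subalgebra $U_I\subset U$ of finite type. Let $w_I$ be the longest element of its Weyl group and $\vr\in\h_0$ the half-sum of its positive coroots. Let $\Theta_I$ be the part of $\Theta$ that involves only $U_I$. The operator $T=T_{w_I}$ commutes with $\La$. On a tensor product of finite-dimensional $U_I$-modules it acts as
\begin{equation}\label{DT}
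\Delta(T)=(T\otimes T)\,\Theta_I ,
\end{equation}
see \cite{KR} and \cite[5.3.4]{Lu}. The roots $\al_i$, $i\in I$, have a common restriction $\al_I$ to $\h_0$. Put
$$
\tilde u=u+\tau\vr/\sh,\qquad t=\e(\al_I(\tilde u))=\e(\hat\al_i(u)),\qquad
\tilde B=B(\tilde u),\qquad \tilde B'=T\tilde BT^{-1}.
$$
The substitution $u\to w_I\cdot u$ takes $t$ to $1/t$ and $\tilde B$ to $\tilde B'$.

For a matrix function $f(x)$ write $f^I(x)=x^{\vr_1}f(x)x^{-\vr_1}$. We have $\al_j(\vr)=1$ for $j\in I$ and $\al_j(\vr)\in\frac12\Z_{\le0}$ for $j\notin I$. Hence $\sR^I(x)$ is a power series in $x^{1/2}$ with $\sR^I(0)=q^H\Theta_I$. It intertwines the actions of $U_I$ on $V\otimes V$ given by $\Delta$ and $\Delta^{op}$, now without spectral parameter.

\begin{lem}\label{X}
There is a polynomial $X(t)\in\End(V\otimes V)\otimes\cO[t]$ with $X(0)=\Delta(T)$ and
\begin{equation}\label{Xeq}
\tilde B'_1\,\sR^I(x)\,X(t)=X(t)\,\tilde B_1\,\sR^I(x).
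\end{equation}
\end{lem}

\pf Choose a homogeneous basis $p_0=1,p_1,\dots$ of the $\cO$-algebra generated by the $E_i$, $i\in I$, with $\deg E_i=1$. Define $M_{kl}\in U_I$, of degree $\deg p_k-\deg p_l$, by
\begin{equation}\label{M}
\Theta_I\,\Delta(p_k)=\sum_lM_{kl}\otimes p_l,
\end{equation}
and put $L_{kl}=TM_{kl}$. On a given finite-dimensional module, $L_{kl}$ vanishes when $|\deg p_k-\deg p_l|$ is large. By (\ref{DT}), $\Delta(Tp_k)=\sum_lL_{kl}\otimes Tp_l$. Finite-dimensional modules separate the elements of $U_I$, so coassociativity gives $\Delta(L_{kl})=\sum_mL_{km}\otimes L_{ml}$. In matrix notation, $\Delta(L)=L^{(1)}L^{(2)}$, where the entries of $L^{(j)}$ act in the $j$-th factor.

Conjugation by $\tilde B$ realizes the automorphism $\varphi$ of $U_I$ with $\varphi(E_i)=tE_{\si^{-1}(i)}$ and $\varphi(F_i)=t^{-1}F_{\si^{-1}(i)}$. It commutes with $\Delta$, and $\varphi\otimes\varphi$ fixes $\Theta_I$. Write $\varphi(p_k)=\sum_m\bb_{km}p_m$. The matrix $\bb$ is block diagonal, and its block of degree $d$ is $t^d$ times a matrix over $\cO$. Applying $\varphi\otimes\varphi$ to (\ref{M}) gives $\bb M=\varphi(M)\bb$. On $V$ this means
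$$
L\,\bb=(\tilde B')^{-1}(\bb L)\,\tilde B .
$$
Consider the power series $A=\Tr(\bb L)=\sum_{k,m}\bb_{km}L_{mk}$ in $t$. Its constant term is $L_{00}=T$. The entries of $L^{(1)}$ commute with those of $L^{(2)}$, so on $V\otimes V$
$$
\Delta^{op}(A)=\Tr\bigl(\bb L^{(2)}L^{(1)}\bigr)=\Tr\bigl(L^{(1)}\bb L^{(2)}\bigr)=(\tilde B'_1)^{-1}\Delta(A)\,\tilde B_1 .
$$
Since $\sR^I\Delta(A)=\Delta^{op}(A)\sR^I$, the formal series $\Delta(A)$ solves (\ref{Xeq}).

It remains to replace this series by a polynomial. We have $\tilde B=\La^{-1}t^{\vr}\e(v)$ and $\tilde B'=\La^{-1}t^{-\vr}\e(v)$ with $v\in\ker\al_I\subset\h_0$. So (\ref{Xeq}) follows from the conditions
$$
[X,v_1]=0\quad(v\in\ker\al_I),\qquad \La_1^{-1}t^{-\vr_1}\sR^I(x)X=X\La_1^{-1}t^{\vr_1}\sR^I(x),
$$
and $\Delta(A)$ satisfies them. Compare the coefficients of the powers of $x$, and separate integer from half-integer powers of $t$. We obtain a homogeneous linear system over the Noetherian ring $\cO[t]$. As $\cO[[t]]$ is flat over $\cO[t]$, we can write $\Delta(A)=\sum c_k(t)X_k(t)$ with $c_k\in\cO[[t]]$ and finitely many polynomial solutions $X_k$. Take $X=\sum c_k(0)X_k$. \epf

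\begin{predl}\label{refl}
There are matrices $\Xi(t),\Xi'(t)$, independent of $z$ and holomorphic near $\{t=0\}\times D$, which equal $1$ at $t=0$, commute with $\h_0\otimes1$, and satisfy
$$
\sC(w_I\cdot u,z)=\Ad_{\e(2z\vr/\sh)T\otimes T}\bigl(\Xi(t)\,\sC(u,z)\,\Xi'(t)^{-1}\bigr).
$$
\end{predl}

\pf The coefficient of $x^k$ in $\sR$ has ${\rm ad}\,\vr_1$-weights at least $-k$. The recursion for the coefficients of (\ref{kz}) gives the same property for $\Psi$. So $\Psi^I$ is holomorphic in $x^{1/2}$ at $0$. It satisfies (\ref{kz}) with $B,\sR$ replaced by $\tilde B,\sR^I$, but with a different constant term.

This constant term is $\psi=\sum_{k\ge0}\psi_k$, where $\psi_0=q^Z$ and, by the same recursion, $\psi_k$ has $\h_0$-weight $-k\al_I$ in the first factor. At $x=0$ the equation reads
$$
t^k\,\Ad_{\La_1}(\psi_k)\,q^{H^0}=q^H(\Theta_I\psi)_k ,
$$
where the subscript denotes the component of that weight. This finite triangular system shows that $\psi$ depends on $u$ only through $t$. It also shows that $\psi$ is holomorphic at $t=0$ and $t=\infty$ for every $\hbar\in D$, with
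\begin{equation}\label{psi}
\psi(0)=\Theta_I^{-1}q^Z,\qquad \psi(\infty)=q^Z .
\end{equation}
By the weight zero property, $(\Psi')^I(x)=(\sR^I\Psi^I)_{21}(1/x)$. So $(\Psi')^I$ is holomorphic in $x^{-1/2}$ at $x=\infty$, with value $(q^H\Theta_I\psi)_{21}$.

Put
\begin{align*}
\Xi&=(T\otimes T)^{-1}\,\Psi^I(w_I\cdot u,x)^{-1}\,X(t)\,\Psi^I(u,x),\\
\Xi'&=(T\otimes T)^{-1}\,(\Psi')^I(w_I\cdot u,x)^{-1}\,X(t)\,(\Psi')^I(u,x).
\end{align*}
By (\ref{kz}), (\ref{kz2}) and (\ref{Xeq}), the shift $x\to sx$ conjugates $\Xi$ by $\tilde B_1q^{H^0}$ and $\Xi'$ by $\tilde B_1q^{-H^0}$. By Lemma \ref{app}(b), both are independent of $x$ and commute with these matrices. For generic $u$ the eigenvalues of $\tilde B_1q^{\pm H^0}$ distinguish the weights $\mu_1$, so $\Xi$ and $\Xi'$ commute with $\h_0\otimes1$.

Evaluate $\Xi$ at $x=0$ and $\Xi'$ at $x=\infty$. Both are then expressed through $\psi(t)$, $\psi(1/t)$ and $X(t)$, so they are holomorphic at $t=0$. The operator $T\otimes T$ commutes with $Z$ and $Z_{21}$, and (\ref{DT}) gives
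$$
(q^H\Theta_I)_{21}^{-1}\Delta(T)=\Delta^{op}(T)(q^H\Theta_I)_{21}^{-1}=(T\otimes T)q^{-H}.
$$
Using (\ref{psi}) we obtain
\begin{align*}
\Xi(0)&=(T\otimes T)^{-1}q^{-Z}\,\Delta(T)\,\Theta_I^{-1}q^Z=1,\\
\Xi'(0)&=(T\otimes T)^{-1}q^{-Z_{21}}(q^H\Theta_I)_{21}^{-1}\,\Delta(T)\,q^{H+Z_{21}}=1 .
\end{align*}
By the definitions, $\sC^I(w_I\cdot u)=\Ad_{T\otimes T}\bigl(\Xi\,\sC^I(u)\,\Xi'^{-1}\bigr)$. It remains to conjugate by $x^{-\vr_1}$ and to note that $x^{-\vr}Tx^{\vr}=\e(2z\vr/\sh)T$. \epf

\subsection{Ellipticity in the Dynamical Parameter}

The idea is to move $u$ to infinity along $\tau\Gamma$, where the factors $\Xi,\Xi'$ disappear.

Choose $\ga_0\in\Gamma$ such that a root vanishes on $\ga_0$ only if it vanishes on $\h_0$. Let $\Sigma$ be the set of roots positive on $\ga_0$, and let $\Gamma_+$ be the set of $\ga\in\Gamma$ on which all roots of $\Sigma$ are positive. This semigroup generates $\Gamma$. Put $y(u)=(\e(\beta(u)))_{\beta\in\Sigma}$.

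For $\ga\in\Gamma_+$ let $w_\ga\in\widehat W$ be the translation by $\tau\ga$, and let $T_\ga$ be its braid group operator on $V$. The length $\ell(w_\ga)=\sum_{\beta\in\Sigma}\beta(\ga)$ is additive in $\ga$, so $T_\ga T_{\ga'}=T_{\ga+\ga'}$. The operator $T_\ga$ commutes with $\h$ and $\La$, and its value $g_\ga$ at $\hbar=0$ comes from the Cartan torus. Hence $N_\ga=T_\ga g_\ga^{-1}$ extends to a representation of $\Gamma$ which commutes with $\h$ and $\La$ and is trivial at $\hbar=0$. Define an action of $\Gamma$ on matrix functions by
$$
(\cS_\ga f)(u,z)=\Ad^{-1}_{\e(-z\ga)N_\ga\otimes N_\ga}f(u+\tau\ga,z).
$$

This action preserves the properties (\ref{wz})--(\ref{qu1}). For (\ref{yb}), conjugate the equation by $\bigotimes_j\e(-z_j\ga)N_\ga$ and use (\ref{wz}). For (\ref{qz}), use $\e(\ga)=1$ and $\La(u+\tau\ga)=\La(u)\e(-\tau\ga)$. For (\ref{cl}), use $N_\ga=1+O(\hbar)$ and $\phi(v+\tau,z)=\e(-z)\phi(v,z)$. The other properties are immediate.

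\begin{predl}\label{trans}
For $\ga\in\Gamma_+$ we have $\cS_\ga\sC=\Xi_\ga(y(u))\,\sC\,\Xi'_\ga(y(u))^{-1}$. Here $\Xi_\ga,\Xi'_\ga$ do not depend on $z$, are holomorphic near $\{y=0\}\times D$, equal $1$ at $y=0$, and commute with $\h_0\otimes1$.
\end{predl}

\pf If $w\in\widehat W$ commutes with $\si$ and $\ell(ws_i)<\ell(w)$, then the same holds for all indices in the orbit $I$ of $i$. Hence $\ell(ww_I)=\ell(w)-\ell(w_I)$. By induction $w_\ga=w_{I_m}\cdots w_{I_1}$, with lengths adding up.

Apply Proposition \ref{refl} $m$ times. At step $k$ the variable is $t=\e(f(u))$, where
$$
f(u)=\hat\al_i(w_{I_{k-1}}\cdots w_{I_1}\cdot u)=\beta(u)+c\tau,\qquad i\in I_k,
$$
and $\beta$ is a root. Because the lengths add up, $f/\tau$ is positive at $0$ and negative at $w_\ga^{-1}\cdot0=-\tau\ga$. So $\beta(\ga)>0$, that is, $\beta\in\Sigma$. Thus $t$ is a constant multiple of a coordinate of $y(u)$.

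Since $2\vr/\sh=-(w_I\cdot0)/\tau$, the product of the operators $\e(2z\vr/\sh)T$ over all steps is $\e(-z(w_\ga\cdot0)/\tau)T_\ga=\e(-z\ga)T_\ga$. The factors $\Xi,\Xi'$ commute with $\h_0\otimes1$. When they are moved past these operators, they keep this property and remain independent of $z$. Finally, $g_\ga\otimes g_\ga$ commutes with $\sC$, so $T_\ga$ may be replaced by $N_\ga$ at the cost of conjugating the factors. \epf

\noindent\underline{\emph{Proof of} (i)$\Rightarrow$(ii):}\ Write $\cS=\cS_{\ga_0}$ and $N=N_{\ga_0}\otimes N_{\ga_0}$. The shift $u\to u+\tau\ga_0$ multiplies each coordinate of $y$ by a positive power of $\e(\tau)$. Apply Lemma \ref{app} to $K(y)=N\Xi_{\ga_0}(y)$ and to $K(y)=N\Xi'_{\ga_0}(y)$. We obtain matrices $F(y)$, $F'(y)$, equal to $1$ at $y=0$, with
$$
\cS F=\Xi_{\ga_0}F,\qquad \cS F'=\Xi'_{\ga_0}F' .
$$
By uniqueness they commute with $\h_0\otimes1$. The function $\sC^\infty=F^{-1}\sC F'$ is defined for small $y(u)$, locally uniformly in $\hbar$, and satisfies $\cS\sC^\infty=\sC^\infty$. This relation continues it meromorphically to $\h_0\times\C\times D$.

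Let $\hbar$ lie in a disc so small that $\|N\|\,\|N^{-1}\|\,|\e(\tau)|\le c<1$. Let $f(y)$ be holomorphic, commute with $\h_0\otimes1$, and satisfy $f(0)=1$. Then $\cS^mf=1+O(c^m)$ locally uniformly as $m\to\infty$. This applies to $F$, $F'$, $\Xi_\ga$ and $\Xi'_\ga$. Consequently
$$
\cS^m\sC=(\cS^mF)\,\sC^\infty(\cS^mF')^{-1}\longrightarrow\sC^\infty
$$
locally uniformly off the poles of $\sC^\infty$. So $\sC^\infty$ inherits (\ref{wz})--(\ref{qu1}); for (\ref{cl}) we use that the derivatives in $\hbar$ also converge. Moreover, for $\ga\in\Gamma_+$,
$$
\cS_\ga\sC^\infty=\lim_{m\to\infty}\cS^m\bigl(\Xi_\ga\,\sC\,\Xi_\ga'^{-1}\bigr)=\sC^\infty .
$$
Hence $\cS_\ga\sC^\infty=\sC^\infty$ for all $\ga\in\Gamma$. By analytic continuation all these identities hold for $\hbar\in D$.

This is (\ref{qu2}) up to the constant matrices $N_\ga$, which we now remove. Choose $k>0$ such that the form $k(\cdot,\cdot)$ is integral on $\Gamma$, and put
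$$
\theta_\ga(u)=\e\bigl(k(\ga,u)+\tfrac12k\tau(\ga,\ga)\bigr),\qquad
g(u)=\frac{\sum_{\ga\in\Gamma}\theta_\ga(u)N_\ga}{\sum_{\ga\in\Gamma}\theta_\ga(u)} .
$$
The series converges because $\|N_\ga\|$ grows at most exponentially. The matrix $g$ commutes with $\h$ and $\La$, and
$$
g=1+O(\hbar),\qquad g(u+\ga)=g(u),\qquad g(u+\tau\ga)=g(u)N_\ga^{-1}.
$$
Define
\begin{equation}\label{R}
R(u,z)=g_1(u+\eta\mu_2)\,g_2(u-\eta\mu_1)\;\sC^\infty(u,z)\;g_2(u+\eta\mu_1)^{-1}g_1(u-\eta\mu_2)^{-1}.
\end{equation}
The listed properties of $g$ give (\ref{wz}) and (\ref{un})--(\ref{qu2}); in (\ref{cl}) the first order terms of $g$ cancel. To check (\ref{yb}), put
$$
g_{ijk}=g_i(u+\eta\mu_j+\eta\mu_k)\,g_j(u-\eta\mu_i+\eta\mu_k)\,g_k(u-\eta\mu_i-\eta\mu_j).
$$
By (\ref{wz}),
\begin{align*}
R_{12}(u+\eta\mu_3)&=g_{123}\,\sC^\infty_{12}(u+\eta\mu_3)\,g_{213}^{-1},\\
R_{23}(u-\eta\mu_1)&=g_{123}\,\sC^\infty_{23}(u-\eta\mu_1)\,g_{132}^{-1}.
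\end{align*}
So passing from $\sC^\infty$ to $R$ multiplies both sides of (\ref{yb}) by $g_{123}$ on the left and by $g_{321}^{-1}$ on the right. Thus (\ref{R}) is an elliptic $R$-matrix of class $\zeta$. \epf

\section{Dynamical $R$-Matrices and the Yangian Relations}

\subsection{The Defining Relations}

In type $A$ every $\g$-module extends to $Y(\g)$ by the evaluation homomorphism, so there is nothing to prove. Assume that $\g$ is not of type $A$. Then $\g$ has no invariant symmetric cubic form.

Let $\widehat Y$ be the algebra generated by $U(\g)$ and by elements $J(\xi)$, linear in $\xi\in\g$, subject only to $[\xi,J(\xi')]=J([\xi,\xi'])$. It has a coproduct for which $\g$ is primitive and
$$
\Delta J(\xi)=J(\xi)_1+J(\xi)_2+\tfrac12[\xi_1,\Om].
$$
The Yangian is the quotient bialgebra of $\widehat Y$ by the elements
$$
[J(\xi),J([\xi',\xi''])]+\text{cyclic permutations}-c(\xi,\xi',\xi''),
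$$
where $c:\g^{\otimes3}\to U(\g)$ is a certain equivariant map \cite{Dr1}. Let $\cW\subset\widehat Y$ be their span. By the Poincar\'e-Birkhoff-Witt theorem \cite[Section 2.1]{GRW}, the elements of $\widehat Y$ of degree at most one in $J$ inject into $Y(\g)$. We need two properties of $\cW$.

\smallskip
(W1) \emph{The $\g$-module $\cW$ has no trivial or adjoint summand.} The injectivity implies that an element of $\cW$ is determined by the tensor in $\wedge^2\g$ that defines its quadratic part. By the Jacobi identity this tensor lies in the kernel of the bracket $\wedge^2\g\to\g$. That kernel has no such summands.

(W2) \emph{Every $\omega\in\cW$ is primitive and is invariant under the shifts $J(\xi)\to J(\xi)+z\xi$.} The element $\Delta\omega-\omega_1-\omega_2$ has degree at most one in $J$ and vanishes in $Y(\g)^{\otimes2}$, so it is zero. The shift invariance follows from the Jacobi identity.

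\subsection{Necessity of the Yangian Condition}

\begin{predl}\label{tr}
Suppose that $r$ has a formal quantization in $V$. Then the action of $\g$ extends to $\widehat Y$ in such a way that the operators
$$
X^\pm_\xi=\xi_1+\ve\bigl(J(\xi)_1+J(\xi)_2\pm\tfrac12[\xi_1,\Om]\bigr)
$$
on $V\otimes V$ have the following property. Let $P^\pm$ be the values of one noncommutative polynomial $P$, with coefficients in $\C[\ve^{\pm1}]$, on the operators $\xi_1+\xi_2$ and $X^\pm_\xi$ $(\xi\in\g)$. Then $\tr P^+=\tr P^-$.
\end{predl}

\pf Use the form (\ref{yb2}) with $z_{12}=z$ and $z_{23}=v$, and put
$$
L^-=R_{13}(u-\hbar\mu_2,z+v)R_{23}(u,v),\qquad L^+=R_{23}(u-\hbar\mu_1,v)R_{13}(u,z+v).
$$
Expand these in powers of $\hbar$ and $z$, and then in Laurent series in $v$. Let $L^\pm_{ab,k}$ be the coefficient of $v^{-k}$ in the entry $(a,b)$, taken in a weight basis of the third factor with weights $\nu_b$. It is a power series in $z,\hbar$ whose coefficients are meromorphic $\End(V\otimes V)$-valued functions of $u$. Equation (\ref{yb2}) says
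$$
R(u,z)\,L^-_{ab,k}=L^+_{ab,k}\,R(u-\hbar\nu_b,z).
$$
Since $L^\pm_{bb,0}=1+O(\hbar)$, we can define $D^\pm_{ab,k}=\hbar^{-1}L^\pm_{ab,k}(L^\pm_{bb,0})^{-1}$ for $k=1,2$. The dynamical shift cancels:
$$
R(u,z)\,D^-_{ab,k}\,R(u,z)^{-1}=D^+_{ab,k}.
$$
So a word in the $D^-$ and the same word in the $D^+$ have equal traces, whatever the poles of $R$ may be.

Let $A$ be the coefficient of $\hbar^2z^{-2}$ in $R$. The difference $r-\Om/z$ is regular at $z=0$, and so are the $u$-derivatives of $r$. Grade power series by total degree in $z,\hbar$. Up to terms of higher degree, the matrices $D^\pm_k=(D^\pm_{ab,k})$ are
\begin{gather*}
D^\pm_1=\Om_{13}+\Om_{23},\\
D^-_2=-z\Om_{13}+\hbar(A_{13}+A_{23}+\Om_{13}\Om_{23}),\\
D^+_2=-z\Om_{13}+\hbar(A_{13}+A_{23}+\Om_{23}\Om_{13}).
\end{gather*}
The equality of traces passes to these leading terms. Fix a generic $u$ and set $z=-1$, $\hbar=\ve$. Apply to the third factor the functional $M\mapsto\kappa^{-1}\tr_V(\xi M)$, where $\tr_V(\xi\xi')=\kappa\,(\xi,\xi')$. As there is no symmetric cubic invariant, $\Om_{13}\Om_{23}$ goes to $-\frac12[\xi_1,\Om]$ and $\Om_{23}\Om_{13}$ goes to $\frac12[\xi_1,\Om]$. We obtain the asserted equality of traces with some linear map $J:\g\to\End V$.

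To make $J$ equivariant, let $\g$ act on linear maps $X:\g\to\End(V\otimes V)$ by $(\xi'X)_\xi=[\xi'_1+\xi'_2,X_\xi]-X_{[\xi',\xi]}$. The projection onto invariants is the action of an element of $U(\g)$. It therefore replaces $X^+$ and $X^-$ by the same noncommutative polynomials in the old operators, and the equality of traces persists. Its only effect on the formula for $X^\pm$ is to replace $J$ by its equivariant part. \epf

\noindent\underline{\emph{Proof of} (iii)$\Rightarrow$(i):}\ We show that $\cW$ acts by zero on the semisimplification $V^{ss}$ of the $\widehat Y$-module of Proposition \ref{tr}. This suffices, because $V^{ss}\cong V$ as $\g$-modules.

The operators $\ve^{-1}X^+_\xi$ and $\ve^{-1}X^-_\xi$ represent $\Delta J(\xi)$ and $\Delta^{op}J(\xi)$, with the first factor shifted by $\ve^{-1}$. By (W2), each $\omega\in\cW$ gives a polynomial $P_\omega$ with $P^+_\omega=P^-_\omega=\omega_1+\omega_2$.

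Let $\mathcal B$ be the algebra of those polynomials $P$ for which $P^\pm$ contain no negative powers of $\ve$ and
$$
(1+\ve\Om)P^+\equiv P^-(1+\ve\Om)\pmod{\ve^2}.
$$
Write $P_0$ for the common value of $P^\pm$ at $\ve=0$. Apply Proposition \ref{tr} to $P_\omega P$ and take the coefficient of $\ve$. This gives
\begin{equation}\label{orth}
\tr\bigl([\omega_1+\omega_2,\Om]\,P_0\bigr)=0\qquad(P\in\mathcal B).
\end{equation}

We next produce enough elements of $\mathcal B$. Let $I_a$ be an orthonormal basis of $\g$ and put $S=\sum_a\bigl(I_a\otimes J(I_a)-J(I_a)\otimes I_a\bigr)$. Equivariance of $J$ gives $[S,\xi_1]+[\Om,J(\xi)_1+J(\xi)_2]=0$, and hence
$$
e^{\ve\Om+\ve^2S}\,X^+_\xi\,e^{-\ve\Om-\ve^2S}\equiv X^-_\xi\pmod{\ve^3}.
$$
So $\mathcal B$ contains $\xi_1+\xi_2$, $X_\xi$ and $\ve^{-1}\bigl([X_\xi,X_{\xi'}]-X_{[\xi,\xi']}\bigr)$. Their values $P_0$ are
$$
\xi_1+\xi_2,\qquad \xi_1,\qquad J([\xi,\xi'])_1-J([\xi,\xi'])_2 .
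$$
Taking commutators with $\g\otimes1$ and $1\otimes\g$, we see that the algebra of all $P_0$ contains $\mathcal A\otimes\mathcal A$, where $\mathcal A$ is the image of $\widehat Y$ in $\End V$.

By (\ref{orth}), the element $[\omega_1+\omega_2,\Om]$ of $\mathcal A\otimes\mathcal A$ is orthogonal to this algebra for the trace form. Traces do not change on passing to $V^{ss}$. There the image of $\widehat Y$ is semisimple, so the trace form is nondegenerate. Therefore
$$
\sum_a[\omega,I_a]\otimes I_a=-\sum_aI_a\otimes[\omega,I_a]\qquad\text{on }V^{ss}\otimes V^{ss}.
$$
Applying linear functionals to the second factor, we get $[\omega,\g]\subset\g$ in $\End V^{ss}$. Let $\overline\cW$ be the image of $\cW$ in $\End V^{ss}$. By (W1) it has no trivial summand, so $\overline\cW=[\g,\overline\cW]\subset\g$. It has no adjoint summand either, so $\overline\cW=0$. Theorem \ref{main} is proved. \epf

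\subsection{Examples}

Condition (i) involves neither $\zeta$ nor $\tau$, so the same representations can be quantized in every characteristic class. The known results on extending $\g$-modules to the Yangian \cite{Dr1,CP} give the following list.

\begin{cor}
Elliptic $R$-matrices of every characteristic class exist
\begin{itemize}
\item in all finite-dimensional representations of ${\rm SL}(N)$;
\item in the vector representations of ${\rm Sp}(2n)$ and ${\rm Spin}(N)$, and in the spinor representations of ${\rm Spin}(N)$;
\item in the $27$-dimensional representations of $E_6$ and the $56$-dimensional representation of $E_7$;
\item in $\g\oplus\C$, for every $G$.
\end{itemize}
If $\g$ is not of type $A$, then for no $\zeta$ does the $r$-matrix (\ref{r}) have a formal quantization in the adjoint representation.
\end{cor}

The matrix (\ref{R}) preserves the blocks $V_a\otimes V_b$, because $\sC$ and $N_\ga\otimes N_\ga$ do. It therefore also solves the QDYB equation for three different modules, which is the setting of \cite[Section 2.2]{LOSZ}. By Felder's correspondence \cite{Fe}, its weight components are the Boltzmann weights of an IRF model satisfying the star-triangle relation.

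\section{Appendix: Linear Difference Equations}

The following is a standard fact about regular singular $q$-difference systems.

\begin{lem}\label{app}
Let $\mathcal M$ be a connected complex manifold of parameters, and let $S={\rm diag}(s_1,\dots,s_d)$ with $0<|s_j|<1$. Let $K(y)$ be an invertible matrix, holomorphic near $\{0\}\times\mathcal M\subset\C^d\times\mathcal M$. Suppose that at some point of $\mathcal M$ all eigenvalues of $K(0)$ have modulus one. Consider power series in $y$ with coefficients meromorphic on $\mathcal M$.
\begin{enumerate}
\item[(a)] There is a unique series $F$ with $F(0)=1$ and $F(Sy)K(0)=K(y)F(y)$. It is meromorphic near $\{0\}\times\mathcal M$. It is holomorphic over the points of $\mathcal M$ where no monomial $s^\nu$, $\nu\ne0$, is a ratio of eigenvalues of $K(0)$.
\item[(b)] A series $\Phi$ with $\Phi(Sy)K(0)=K(0)\Phi(y)$ is constant.
\item[(c)] Let $S=S'S''$ with $S',S''$ diagonal. Let $K(y)=K'(S''y)K''(y)=K''(S'y)K'(y)$ with $K',K''$ holomorphic. Then $F$ also solves the equations given by $(S',K')$ and by $(S'',K'')$.
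\end{enumerate}
\end{lem}

\pf The coefficients of $F$ satisfy
$$
s^\nu F_\nu K(0)-K(0)F_\nu=\sum_{\lambda\neq0}K_\lambda F_{\nu-\lambda}.
$$
For $\nu\ne0$ the operator on the left is invertible at the distinguished point of $\mathcal M$, hence generically. This proves (b) and the formal part of (a).

Take a small relatively compact neighbourhood in $\mathcal M$. As $s^\nu\to0$, the inverse operators are uniformly bounded there for all but finitely many $\nu$. Multiply $F$ by the product of the determinants of the remaining operators with $\nu\neq0$. Then all coefficients are holomorphic, and for large $|\nu|$ their supremum norms satisfy $\|F_\nu\|\le c\sum_{\lambda\ne0}\|K_\lambda\|\,\|F_{\nu-\lambda}\|$. The series is therefore majorized by a polynomial divided by $1-c\sum_{\lambda\neq0}\|K_\lambda\|y^\lambda$, and it converges near $y=0$.

For (c), the series $K'(y)^{-1}F(S'y)K'(0)$ solves the equation in (a) and has constant term $1$. So it equals $F$. The same holds for $K''$. \epf

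{\small
\begin{thebibliography}{99}
\bibitem{LOSZ} A.~Levin, M.~Olshanetsky, A.~Smirnov, A.~Zotov, \emph{Characteristic classes of SL(N)-bundles and quantum dynamical elliptic R-matrices}, arXiv:1208.5750.
\bibitem{LOSZ1} A.~Levin, M.~Olshanetsky, A.~Smirnov, A.~Zotov, \emph{Characteristic classes and integrable systems. General construction}, arXiv:1006.0702.
\bibitem{BB} R.~Baxter, Ann. Phys. 70 (1972) 193; A.~Belavin, Nucl. Phys. B180 (1981) 189.
\bibitem{Fe} G.~Felder, \emph{Elliptic quantum groups}, arXiv:hep-th/9412207.
\bibitem{ES} P.~Etingof, O.~Schiffmann, \emph{Twisted traces of intertwiners for Kac-Moody algebras and classical dynamical r-matrices corresponding to generalized Belavin-Drinfeld triples}, Math. Res. Lett. 6 (1999).
\bibitem{SZ} I.~Sechin, A.~Zotov, \emph{GL(NM) quantum dynamical R-matrix based on solution of the associative Yang-Baxter equation}, arXiv:1905.08724.
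\bibitem{JKOS} M.~Jimbo, H.~Konno, S.~Odake, J.~Shiraishi, \emph{Quasi-Hopf twistors for elliptic quantum groups}, Transform. Groups 4 (1999).
\bibitem{ABRR} D.~Arnaudon, E.~Buffenoir, E.~Ragoucy, Ph.~Roche, \emph{Universal solutions of quantum dynamical Yang-Baxter equations}, arXiv:q-alg/9712037.
\bibitem{EM} P.~Etingof, A.~Moura, \emph{On the quantum Kazhdan-Lusztig functor}, arXiv:math/0203003.
\bibitem{FR} I.~Frenkel, N.~Reshetikhin, \emph{Quantum affine algebras and holonomic difference equations}, Commun. Math. Phys. 146 (1992).
\bibitem{Ko} H.~Konno, \emph{Dynamical R matrices of elliptic quantum groups and connection matrices for the q-KZ equations}, arXiv:math/0612558.
\bibitem{JMO} M.~Jimbo, T.~Miwa, M.~Okado, \emph{Solvable lattice models related to the vector representation of classical simple Lie algebras}, Commun. Math. Phys. 116 (1988).
\bibitem{AO} M.~Aganagic, A.~Okounkov, \emph{Elliptic stable envelopes}, J. Amer. Math. Soc. 34 (2021).
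\bibitem{ESV} P.~Etingof, O.~Schiffmann, A.~Varchenko, \emph{Traces of intertwiners for quantum groups and difference equations, II}, arXiv:math/0207157.
\bibitem{ESS} P.~Etingof, T.~Schedler, O.~Schiffmann, \emph{Explicit quantization of dynamical r-matrices for finite dimensional semisimple Lie algebras}, arXiv:math/9912009.
\bibitem{TV} V.~Tarasov, A.~Varchenko, \emph{Difference equations compatible with trigonometric KZ differential equations}, Int. Math. Res. Not. (2000).
\bibitem{EV} P.~Etingof, A.~Varchenko, \emph{Dynamical Weyl groups and applications}, arXiv:math/0011001.
\bibitem{BS} V.~Bazhanov, S.~Sergeev, \emph{Zamolodchikov's tetrahedron equation and hidden structure of quantum groups}, J. Phys. A 39 (2006).
\bibitem{Dr1} V.~Drinfeld, \emph{Hopf algebras and the quantum Yang-Baxter equation}, Soviet Math. Dokl. 32 (1985).
\bibitem{CWY} K.~Costello, E.~Witten, M.~Yamazaki, \emph{Gauge theory and integrability, I}, arXiv:1709.09993.
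\bibitem{Beck} J.~Beck, \emph{Braid group action and quantum affine algebras}, arXiv:hep-th/9404165.
\bibitem{Lu} G.~Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.
\bibitem{GTL} S.~Gautam, V.~Toledano Laredo, \emph{Yangians and quantum loop algebras}, arXiv:1012.3687.
\bibitem{Dr2} V.~Drinfeld, \emph{Quantum groups}, Proc. ICM (Berkeley, 1986).
\bibitem{EFK} P.~Etingof, I.~Frenkel, A.~Kirillov Jr., \emph{Lectures on Representation Theory and Knizhnik-Zamolodchikov Equations}, AMS, 1998, Chapter 9.
\bibitem{KR} A.~N.~Kirillov, N.~Reshetikhin, Commun. Math. Phys. 134 (1990) 421; S.~Levendorskii, Ya.~Soibelman, J. Geom. Phys. 7 (1990) 241.
\bibitem{GRW} N.~Guay, V.~Regelskis, C.~Wendlandt, \emph{Equivalences between three presentations of orthogonal and symplectic Yangians}, arXiv:1706.05176.
\bibitem{CP} V.~Chari, A.~Pressley, \emph{Fundamental representations of Yangians and singularities of R-matrices}, J. Reine Angew. Math. 417 (1991).
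\end{thebibliography}
}

\end{document}
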